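\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{A Short Proof of the Littlewood-Richardson Rule
for Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of McNamara's rule for
multiplying a skew Grothendieck polynomial by one of partition shape.
It follows the plan of Stembridge and of Ikeda and Shimazaki, but needs
no involution on tableaux: one product formula, for tableaux in two
letters, gives both the symmetry of the polynomials and the
cancellation of the unwanted terms.
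\end{abstract}

\section{Introduction}

Fix variables $x=(x_1,\dots,x_n)$, an indeterminate $\beta$ and a skew
Young diagram $\theta$. A (set-valued) {\it $\theta$-tableau\/} $T$
assigns to each cell $\alpha$ of $\theta$ a non-empty subset
$T(\alpha)$ of $\{1,\dots,n\}$, whose elements are called entries. Each
entry of a cell must be at most every entry of the cell on its right,
and less than every entry of the cell beneath it. Here is a tableau of
shape $(3,2)/(1)$:
\[
\begin{array}{|c|c|c|}
\cline{2-3}
\multicolumn{1}{c|}{} & 1 & 12\\ \hline
2 & 23 & \multicolumn{1}{c}{}\\ \cline{1-2}
\end{array}
\]
Writing $|T|$ for the number of entries of $T$, we put
\[
w(T)=\beta^{|T|-|\theta|}\prod_{\alpha\in\theta}\,
\prod_{r\in T(\alpha)}x_r,
\qquad
G_\theta(x)=\sum_T w(T),
\]
where the sum runs over all $\theta$-tableaux.

The $G_\theta(x)$ are the {\it Grothendieck polynomials\/} of skew
shape. Grothendieck polynomials originate in the work of Lascoux and
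Sch\"utzenberger \cite{LS} on the $K$-theory of flag varieties. The
parameter $\beta$ comes from Fomin and Kirillov \cite{FK}, and the
tableau formula, which is our definition, from Buch \cite{Bu}.

Our subject is the expansion
\begin{equation}\label{expansion}
G_\theta(x)\,G_\mu(x)=\sum_\nu c_{\theta\mu}^{\nu}\,G_\nu(x),
\end{equation}
in which $\mu$ and $\nu$ are partitions with at most $n$ parts. (For
longer $\mu$ we have $G_\mu(x)=0$.) Scalars are taken in
$\mathbb{F}(\beta)$, for an arbitrary field $\mathbb{F}$. The
coefficients are those written $c_{\theta\mu}^{\nu}(\beta,0)$ in the
introduction of \cite{Mc}.

To form the {\it column word\/} of $T$, take the columns from right to
left, go down each column, and list each cell in decreasing order. The
tableau above has column word $211322$. Suppose that $T$ has column word
$r_1\dots r_l$. Starting from $\mu$, add a box to row $r_1$, then to row
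$r_2$, and so on. If every stage is a partition, and the last is $\nu$,
then $T$ is said to {\it fit\/} a sequence from $\mu$ to $\nu$. Our
example fits a sequence from $(1)$ to $(3,3,1)$. We shall prove the
following result of McNamara \cite{Mc}.

\bigskip
\noindent{\bf Theorem}\quad{\it For every skew diagram $\theta$, the
expansion \eqref{expansion} exists and is unique, and
$c_{\theta\mu}^{\nu}=\beta^{|\nu|-|\mu|-|\theta|}N_{\theta\mu}^{\nu}$,
where $N_{\theta\mu}^{\nu}$ counts the $\theta$-tableaux which fit a
sequence from $\mu$ to $\nu$.}
\bigskip

McNamara's proof adapts the method of Molev and Sagan \cite{MS}, and
proceeds through a recurrence for factorial Grothendieck polynomials.
Buch \cite{Bu} had used an insertion algorithm to settle the case where
$\theta$ is a partition, and he also settled the case $\mu=\emptyset$.
The general statement can be deduced from the latter by placing $\mu$ to
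the north-east of $\theta$. Other routes to Buch's rules use Hecke
insertion \cite{BKSTY}, bijections with reverse plane partitions
\cite{LMS}, or square root crystals \cite{MTY}.

The simplest earlier proof known to us, and the closest to ours, is that
of Ikeda and Shimazaki \cite{IS}. They extend Stembridge's proof
\cite{St} of the classical rule to set-valued tableaux by means of
Bender-Knuth-type involutions. We keep the plan of these two papers:
multiply by an alternant, sort the unwanted tableaux by the first entry
at which they fail to fit, and obtain the bialternant formula from the
case $\mu=\emptyset$. The notion of a free cell is due to Bender and
Knuth \cite{BK}. Summing over a family of tableaux in which only two
letters vary is also familiar from Demazure-type character formulas; see
Yu \cite{Yu} for the set-valued case.

Our simplification is to dispense with the involutions. When $\beta=0$,
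the non-zero unwanted terms cancel in pairs. For general $\beta$ they do
not (Example \ref{four}), so they must be split up or regrouped before
they can be matched. We do not match them at all. We add them up in
classes, and the sum over a class is a product with one factor for each
row. One of these factors is
\[
x_{i+1}h+\beta x_ix_{i+1}h=x_{i+1}(1+\beta x_i)\,h,
\]
with $h$ symmetric in $x_i$ and $x_{i+1}$, and $x_{i+1}(1+\beta x_i)$ is
exactly what makes the alternant vanish. This identity is all that the
passage from Schur to Grothendieck polynomials costs. There is no map on
tableaux to define and verify, and no division into cases. None of the
cited results is used in the proof.

\section{Preliminaries}

\subsection{Partitions and tableaux}

A partition is regarded as a vector $\lambda=(\lambda_1,\dots,\lambda_n)$,
and $x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. For cells
$\alpha$ and $\gamma$, write $\alpha\le\gamma$ if $\alpha$ lies weakly
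above and weakly to the left of $\gamma$. The skew diagrams are the
finite sets of cells which are {\it convex\/} for this order, that is,
which contain every cell lying between two of their cells. In a tableau
$T$, distinct cells $\alpha\le\gamma$ satisfy
$\max T(\alpha)\le\min T(\gamma)$, and no letter occurs twice in a
column.

Given $\mu$, call $T$ {\it good\/} if it fits a sequence starting at
$\mu$, and {\it bad\/} otherwise. A good tableau determines its
sequence, whose last term we denote by $\nu(T)$. Thus
$x^\mu w(T)=\beta^{|T|-|\theta|}x^{\nu(T)}$ and $|T|=|\nu(T)|-|\mu|$.

\subsection{Alternants}

Call a polynomial {\it $i$-symmetric\/} if it is unchanged when $x_i$
and $x_{i+1}$ are exchanged. With $S_n$ permuting the variables, define
a linear operator $A$ on polynomials by
\[
A(f)=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,\pi(f\Omega),
\qquad
\Omega=\prod_{j=1}^n x_j^{\,n-j}(1+\beta x_j)^{j-1}.
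\]

\begin{lemma}\label{alt}
\begin{enumerate}
\item[(a)] If $g$ is symmetric, then $A(gf)=gA(f)$.
\item[(b)] If $g$ is $i$-symmetric, then
$A\bigl(x_{i+1}(1+\beta x_i)\,g\bigr)=0$.
\item[(c)] The $A(x^\lambda)$, for partitions $\lambda$, are linearly
independent. In particular $A(1)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), the variables $x_i$ and $x_{i+1}$ occur in
$x_{i+1}(1+\beta x_i)\Omega$ only through the factor
$(x_ix_{i+1})^{n-i}(1+\beta x_i)^i(1+\beta x_{i+1})^i$, so we are
antisymmetrising an $i$-symmetric polynomial. For (c), the part of
$A(x^\lambda)$ of lowest degree in $x$ is $\det(x_k^{\lambda_j+n-j})$.
These determinants are non-zero, and no two of them share a monomial.
\end{proof}

\section{Tableaux in Two Letters}

In this section we fix $i<n$ and write $y=x_i$, $z=x_{i+1}$. A {\it
two-letter tableau\/} is a tableau whose entries all lie in $\{i,i+1\}$.

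\subsection{A product formula}

\begin{lemma}\label{two}
Let $D$ be a skew diagram with at most two cells in each column, and let
$U$ run over the two-letter $D$-tableaux.
\begin{enumerate}
\item[(a)] The sum of all the $w(U)$ is $i$-symmetric.
\item[(b)] If the rightmost column of $D$ is a single cell $\alpha$,
then the sum of those $w(U)$ with $i+1\in U(\alpha)$ is $z(1+\beta y)$
times an $i$-symmetric polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
A column with two cells must be filled with $\{i\}$ above $\{i+1\}$, and
contributes $yz$. Call the remaining cells {\it free}. By convexity, the
cells forced to be $\{i\}$ come first in their row, and those forced to
be $\{i+1\}$ come last. Hence the free cells of a row are consecutive,
and may be filled in any weakly increasing way, independently of the
other rows.

Put $h_k=\sum_{p=0}^{k}y^pz^{k-p}$ and $h_{-1}=0$. A weakly increasing
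filling of $k$ cells consists of some cells $\{i\}$, then at most one
cell $\{i,i+1\}$, then some cells $\{i+1\}$. These fillings contribute
$h_k+\beta yz\,h_{k-1}$. So if $D$ has $m$ columns with two cells, and
$k_r$ free cells in row $r$, then
\[
\sum_U w(U)=(yz)^m\prod_r\bigl(h_{k_r}+\beta yz\,h_{k_r-1}\bigr),
\]
which proves (a). In (b), $\alpha$ is the last of the $k\ge1$ free cells
in its row. Requiring $i+1\in U(\alpha)$ changes only the factor of that
row, which becomes $z\,h_{k-1}+\beta yz\,h_{k-1}=z(1+\beta y)h_{k-1}$.
\end{proof}

\subsection{Reduction to two letters}

In each cell of a tableau $T$ which contains $i$ or $i+1$ (or both),
replace these entries by a single star. We call the result the {\it
$i$-skeleton\/} of $T$.

\begin{lemma}\label{skeleton}
The starred cells form a skew diagram $D$ with at most two cells in each
column. The tableaux with the same $i$-skeleton as $T$ are exactly those
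obtained by replacing the stars with a two-letter $D$-tableau.
\end{lemma}

\begin{proof}
A cell strictly between two starred cells has all its entries between
$i$ and $i+1$, so is starred. Thus $D$ is convex. A column has at most
two stars because it repeats no letter. Finally, the conditions on a
tableau compare two entries at a time. An entry outside $\{i,i+1\}$
compares in the same way with $i$ as with $i+1$, so the only conditions
at stake are those between the entries which replace the stars.
\end{proof}

\begin{corollary}\label{symmetric}
The polynomial $G_\theta(x)$ is symmetric.
\end{corollary}

\begin{proof}
By Lemma \ref{skeleton}, the tableaux with a given $i$-skeleton
contribute to $G_\theta(x)$ the sum in Lemma \ref{two}(a), multiplied by
a monomial free of $y$ and $z$. So $G_\theta(x)$ is $i$-symmetric for
every $i$.
\end{proof}

\section{Calculation of the Coefficients}

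\subsection{The rule for alternants}

The Theorem rests on the following identity, proved in the next
subsection.

\begin{proposition}\label{key}
For every skew diagram $\theta$ and partition $\mu$,
\begin{equation}\label{keyeq}
G_\theta(x)\,A(x^\mu)=\sum_{T\ \mathrm{good}}
\beta^{|T|-|\theta|}\,A(x^{\nu(T)}).
\end{equation}
\end{proposition}

It contains the known bialternant formula (see \cite{IN}).

\begin{corollary}\label{bialt}
For every partition $\lambda$, we have $G_\lambda(x)=A(x^\lambda)/A(1)$.
\end{corollary}

\begin{proof}
Take $\theta=\lambda$ and $\mu=\emptyset$ in \eqref{keyeq}. The tableau
with $\{r\}$ in every cell of row $r$, for each $r$, is good and has
$\nu(T)=\lambda$. There is no other good tableau. Indeed, suppose that a
good tableau agrees with this one above row $r$. The first entry read
from rows $r,r+1,\dots$ is the largest entry of row $r$. Only letters
less than $r$ precede it, so it is at most $r$. As columns increase
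strictly, every entry of row $r$ therefore equals $r$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Divide \eqref{keyeq} by $A(1)$ and apply Corollary \ref{bialt}, to get
\[
G_\theta(x)\,G_\mu(x)=\sum_{T\ \mathrm{good}}
\beta^{|\nu(T)|-|\mu|-|\theta|}\,G_{\nu(T)}(x).
\]
This is the required expansion. It is unique because the $G_\nu(x)$ are
linearly independent, by Corollary \ref{bialt} and Lemma \ref{alt}(c).
\end{proof}

\subsection{Proof of Proposition \ref{key}}

By Corollary \ref{symmetric} and Lemma \ref{alt}(a), the left side of
\eqref{keyeq} is the sum of $A(x^\mu w(T))$ over all $\theta$-tableaux.
The good tableaux give the right side. We divide the bad ones into
classes, each of which contributes zero.

Let $T$ be bad. Add boxes to $\mu$ as its column word dictates, and let
$\rho$ be the partition reached just before the first failure. A box can
always be added to the first row, so the offending entry is $i+1$ for
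some $i\ge1$, and $\rho_i=\rho_{i+1}$. Let $\alpha$ be the cell of this
entry, and form the $i$-skeleton of $T$.

We claim that {\it $\alpha$ is the only starred cell in its column}. The
entries below $\alpha$ exceed $i+1$. A starred cell above $\alpha$ would
contain $i$, and no other $i$ or $i+1$ would be read between this $i$
and the offending entry. Just before this $i$ was read, rows $i$ and
$i+1$ of the partition would then have had lengths $\rho_i-1$ and
$\rho_i$, which is impossible.

Define the {\it class\/} of $T$ to be the set of tableaux $T'$ which
have the same $i$-skeleton as $T$, agree with $T$ in all columns to the
right of $\alpha$, and have $i+1\in T'(\alpha)$. By the claim, the
column words of $T'$ and $T$ agree up to and including the offending
entry. So $T'$ is bad, with the same $\rho$, $i$ and $\alpha$, and hence
with the same class. The classes therefore partition the bad tableaux.

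Let $D$ be the set of starred cells in the column of $\alpha$ and the
columns to its left. By Lemma \ref{skeleton}, applied to this part of
$T$, the members $T'$ of the class correspond to the two-letter
$D$-tableaux $U$ with $i+1\in U(\alpha)$. The columns further right
impose no condition on $U$, since $\alpha$ is the only cell of its
column which can change, and its largest entry does not.

The entries $i$ and $i+1$ of $T'$ outside $D$ are exactly those read
before the offending entry. Hence $x^\mu w(T')=x^\rho M\,w(U)$, where
$M$ is a monomial free of $x_i$ and $x_{i+1}$ which is the same
throughout the class. Lemma \ref{two}(b) now gives
\[
\sum_{T'}x^\mu w(T')=x_{i+1}(1+\beta x_i)\,x^\rho M g
\]
with $g$ an $i$-symmetric polynomial. Since $\rho_i=\rho_{i+1}$, the
product $x^\rho Mg$ is $i$-symmetric, and $A$ annihilates this sum by
Lemma \ref{alt}(b). \qed

\begin{example}\label{four}
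Take $n=2$, $\theta=(2)$ and $\mu=\emptyset$. The four bad tableaux form
one class:
\[
\begin{array}{c|c|c}
T & w(T) & A(w(T))\big/\bigl(x_1x_2\,A(1)\bigr)\\ \hline
\{1\}\ \{2\}   & x_1x_2          & 1\\
\{2\}\ \{2\}   & x_2^2           & -1-\beta x_1-\beta x_2\\
\{1\}\ \{1,2\} & \beta x_1^2x_2  & \beta x_1+\beta x_2+\beta^2x_1x_2\\
\{1,2\}\ \{2\} & \beta x_1x_2^2  & -\beta^2x_1x_2
\end{array}
\]
No term in the last column is zero, and no two of them cancel. That
their sum vanishes is visible from the middle column, which adds up to
$x_2(1+\beta x_1)(x_1+x_2)$.
\end{example}

\end{document}
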